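# Global regularity in optimization dynamics: the penalty prevents the breakdown of radial EPDiff flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gay-Balmaz, Holm and Ratiu showed that replacing the constraint in a Clebsch optimal control problem by a penalty adds a force to the Euler–Poincaré equation. For diffeomorphisms acting on images, this turns EPDiff into a two-component system. We prove that the added force, however small its coefficient, prevents the breakdown of radial solutions of any size. This holds for the $H^1$ metric in dimensions two and three when the costate has no zeros. It holds for the $H^s$ metrics with $3/2<s\le2$, in every dimension $d\ge2$, when the costate is nonzero at the origin. In dimensions two and three every positive integer order is thereby covered, including all those at which radial EPDiff solutions blow up. The main tool is a monotonicity formula for an integral of the momentum over balls that move with the flow.

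## 1 Introduction

In diffeomorphic image matching, an image is carried along by a flow whose kinetic energy is to be minimized. The velocity of an extremal satisfies the EPDiff equation. In *metamorphosis* [23, 17], the image may also depart from pure transport, and this departure is penalized.

Gay-Balmaz, Holm and Ratiu [13] formulated the passage from constraint to penalty for general Lie group actions and studied the resulting *optimization dynamics* as an initial value problem. Their equations of motion differ from the Euler–Poincaré equations by a force $\mathcal F^\nabla$, which vanishes when the group acts by isometries. They did not determine how long the solutions exist. We show here that the force can turn a flow that breaks down into one that stays smooth forever.

### A brief history of breakdown for EPDiff

Consider the inertia operator $A=(1-\Delta)^s$ on $\mathbb R^d$. For $s>d/2+1$, the energy controls the velocity gradient and EPDiff is globally well posed [1]. At lower orders singularities form, as in the Camassa–Holm equation [8].

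Li, Yu and Zhai [19] proved blow-up of radial solutions for $s=1$. Bauer, Preston and Valletta [3] proved that every nonzero radial solution with inward initial momentum breaks down if $s=1$, or if $s=2$ and $d\ge3$. For the homogeneous operators $(-\Delta)^s$, radial breakdown is now known for all real $1\le s<d/2+1$ [4, 2].

### 1.1 The penalty and the two-component system

For an image $q:\mathbb R^d\to\mathbb R^N$, the cost in [13] is
$$
\int\Big(\tfrac12\langle Au,u\rangle+\frac1{2\sigma^2}\|\partial_tq+u\cdot\nabla q\|_{L^2}^2\Big)dt .
$$
Its stationarity conditions, with costate $\pi$, are
$$
m:=Au=-\sum_i\pi_i\nabla q^i,\qquad \partial_t\pi+\operatorname{div}(\pi u)=0,\qquad \partial_tq+u\cdot\nabla q=\sigma^2\pi. \tag{1.1}
$$
With $p:=\frac12\sigma^2|\pi|^2$, they imply the closed system
$$
\begin{aligned}
&\partial_tm+u\cdot\nabla m+(\nabla u)^Tm+m\operatorname{div}u=-\nabla p,\\
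&\partial_tp+u\cdot\nabla p+2p\operatorname{div}u=0 .
\end{aligned}\tag{1.2}
$$
The Clebsch problem corresponds to $\sigma=0$ and gives EPDiff.

For $d=s=1$, (1.2) is the two-component Camassa–Holm system. There a nonvanishing density prevents wave breaking. This goes back to the Lyapunov function of Constantin and Ivanov [10]; see [15, 14]. Higher and fractional orders in one dimension are studied in [12].

The multidimensional system appears in [16]. For $s=1$, Duan and Xiang [11] proved local well-posedness and constructed radial solutions that blow up. Recent work [24] refines the local theory and the blow-up criterion. We know of no previous global regularity theorem for radial data with arbitrary velocity when $d\ge2$ and $s<d/2+1$.

### 1.2 Plan and main contributions of the paper

We call $(u_0,p_0)$ *admissible* if $u_0\in H^\infty$, $p_0\in H^\infty\cap L^1$ and $p_0\ge0$. It is *radial* if $u_0=U_0(|x|)x/|x|$ and $p_0=p_0(|x|)$.

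**Theorem 1.1** (Global regularity). *Let $(u_0,p_0)$ be admissible and radial. The solution of (1.2) is smooth for all $t\ge0$ in each of the following cases:*

*(a) $s=1$, $d\in\{2,3\}$, and $p_0>0$ everywhere;*

*(b) $3/2<s\le2$, $d\ge2$ is arbitrary, and $p_0(0)>0$.*

There is no restriction on the size or the sign of $u_0$. Some positivity of $p_0$ is necessary, by [3] and Proposition 5.1 below.

**Corollary 1.2.** *Let $d\in\{2,3\}$ and let $s$ be any positive integer. Let $q_0,\pi_0\in H^\infty$ be radial functions, with $\pi_0$ nowhere zero. For every $\sigma>0$, the solution of (1.1) is smooth for all $t\ge0$. If $\sigma=0$ and $s<d/2+1$, some of these data lead to breakdown in finite time.*

Section 2 reviews the local theory. Section 3 derives the monotonicity formula. Section 4 uses it to exclude collapse toward the origin and then proves part (b). Section 5 treats the $H^1$ metric, which is the example in [13], and proves the corollary.

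## 2 Review of the equations of motion

### 2.1 Reconstruction and local theory

A solution of (1.2) with data derived from $(q_0,\pi_0)$ determines a solution of (1.1) on the same time interval. Indeed, solve the two linear transport equations for $\pi$ and $q$. Then $p-\frac12\sigma^2|\pi|^2$ and $m+\sum\pi_i\nabla q^i$ satisfy homogeneous linear transport equations with zero data, so both vanish.

**Remark 2.1.** The force in (1.2) has the sign given by the general equations of [13] under their condition (A)′. The back-to-labels example in [13] displays the opposite sign. The sign used here is the one that follows from (1.1). ◆

**Proposition 2.2.** *Let $d\ge2$ and $s\ge1$. Admissible data generate a unique maximal solution in $C^\infty([0,T);H^\infty)$. It conserves*
$$E=\tfrac12\|u\|_{H^s}^2+\int p\,dx .$$
*If $T<\infty$, then $\int_0^T\|\nabla u\|_\infty dt=\infty$. If $s\ge d/2+1$, then $T=\infty$.*

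**Proof.** The arguments are standard; compare [11, 24] for $s=1$. The operator $A^{-1}$ gains at least two derivatives. Hence the usual iteration of linear transport equations for $(m,p)$ is bounded in $H^k\times H^{k+1}$, $k>d/2+1$, and contracts in $L^2\times H^1$ for short times. The two parts of $E$ have time derivatives $\pm\int p\operatorname{div}u$.

Put $Z=\int_0^t\|\nabla u\|_\infty$, so that $\|p\|_\infty\le Ce^{CZ}$. For $2\le\beta<\infty$, let
$$X_{j,\beta}=\|\nabla^jm\|_\beta+\|\nabla^{j+1}p\|_\beta .$$
Since $\|\nabla^{j+2}u\|_\beta\le C\|\nabla^jm\|_\beta$, Leibniz' rule gives
$$
\frac{d}{dt}X_{j,\beta}\le C(1+\dot Z+\|p\|_\infty)X_{j,\beta}+C\sum_{i+i'=j-1}X_{i,2\beta}X_{i',2\beta}.
$$
If $Z$ stays bounded on a finite interval, induction on $j$ bounds all these norms, and the solution continues.

Now let $s\ge d/2+1$, fix $\beta>d$, and put $X=e+X_{0,\beta}$. The energy bounds $u$ in $W^{1,\beta}$, and $\|u\|_{W^{3,\beta}}\le CX$. Thus $\|\nabla^2u\|_\beta\le CX^{1/2}$, and
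$$\dot X\le C(1+\dot Z)X+Ce^{CZ}X^{1/2}.$$
This gives $\log X\le C(1+t+Z)$. The Brezis–Wainger inequality [6] and the bound on $\|\nabla u\|_{H^{d/2}}$ give $\dot Z\le C(\log X)^{1/2}$. So $Z$ is finite on bounded intervals. ■

### 2.2 Radial motions

Radial data remain radial, by uniqueness. Write $u=U(r)x/r$, and use $m$ also for the radial component of the momentum. Let $\bar f(r)$ be the mean of $f$ over the ball $B_r$, and put
$$
w=\operatorname{div}u=U_r+(d-1)U/r,\qquad\text{so that}\qquad \bar w=dU/r .
$$
Then $\|\nabla u\|_\infty\le C\|w\|_\infty$.

To prove Theorem 1.1, **we assume $T<\infty$ and show that $w$ is bounded**, contradicting Proposition 2.2. Constants $C,c>0$ may depend on the solution and on $T$, but not on time or position.

Let $r=\varphi(t,a)$ be the radius of the particle with label $a$, let $J$ be the Jacobian of the flow, and put $V=|B_r|$. A dot denotes the derivative along a particle. The momentum equation reads
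$$
m_t+(Um)_r+wm=-p_r, \tag{2.1}
$$
and we have
$$
\dot J=wJ,\qquad \dot V=\bar wV,\qquad p=p_0J^{-2},\qquad (m\varphi_aJ)^{\displaystyle\cdot}=-J\,\partial_a(p_0J^{-2}). \tag{2.2}
$$
Strauss' inequality for radial $H^1$ functions [22] gives
$$
|U(r)|\le Cr^{(1-d)/2}. \tag{2.3}
$$

The integral of $\sqrt p$ over a moving ball is conserved. If $p_0\ge c$ on $B_{a_0}$, the Cauchy–Schwarz inequality and the energy bound therefore give
$$
\int_{B_r}p\,dx\ge c\,\frac{a^{2d}}{r^d},\qquad r=\varphi(t,a)\ge ca^2,\qquad a\le a_0. \tag{2.4}
$$

Call a particle *central* if it lies in $\overline{B_1}$ at some time. By (2.3), all central particles stay in a fixed ball $B_{R_1}$, with $R_1\ge1$.

## 3 A monotonicity formula

In Sections 3 and 4 we assume $1<s\le2$ and $s<d/2+1$. The second condition excludes only $d=s=2$, which Proposition 2.2 covers.

### 3.1 The momentum potential

A radial momentum is a gradient, a fact exploited for EPDiff in [19]. We compute the evolution of its potential using a resolvent representation of $A$. This is a form of the localization idea of Caffarelli and Silvestre [7], and was used for fractional virial identities in [5].

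For $1<s<2$, the Stieltjes inversion formula gives
$$
\frac{(1+\xi)^s-1-s\xi}{\xi}=\int\frac{\tau\xi}{\tau+\xi}\,d\nu(\tau),\qquad
d\nu=\frac{\sin\pi(s-1)}{\pi}\,\frac{(\tau-1)^s}{\tau^3}\,1_{\tau>1}\,d\tau. \tag{3.1}
$$
The measure $\nu$ is positive and finite. Put $W=W_\tau=\tau(\tau-\Delta)^{-1}w$, so that
$$
w=W-\Delta W/\tau. \tag{3.2}
$$
For $s=2$, take $\nu$ to be the unit mass at $\tau=\infty$, set $W=w$, and omit all terms containing $1/\tau$.

By (3.1), $m=-\mu_r$, where
$$
\mu=sw-\int\Delta W\,d\nu+\psi,\qquad \psi_r=-U. \tag{3.3}
$$
Fix a smooth radial function $\zeta$ of integral one, supported in $\{1<r<2\}$. Choose the additive constant in $\psi$ at each time so that $\int\mu\zeta\,dx=0$.

By Plancherel's theorem, the energy gives
$$
\|\mu-\psi\|_{H^{1-s}}\le C,\qquad \iint\Big(W_r^2+\frac{(\Delta W)^2}{\tau}\Big)dx\,d\nu\le C. \tag{3.4}
$$
The normalization and (2.3) then give $|\psi(r)|\le Cr$ for $r\ge1$. Since $\nabla\psi=-u$, the function $\psi$ is also bounded in $L^2(B_1)$. In particular, $\mu$ stays in a bounded set of tempered distributions.

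**Lemma 3.1.** *Along particles, $(\mu J)^{\displaystyle\cdot}=(p+S_0+S_1)J$, where*
$$
\begin{aligned}
S_0&=\frac s2w^2+\int\Big[\frac{(\Delta W)^2}{2\tau}-\frac12W_r^2+(d-1)\int_r^\infty W_r^2\,\frac{dy}{y}\Big]d\nu,\\
S_1&=w\psi+\frac12U^2-(d-1)\int_r^\infty U^2\,\frac{dy}y+b(t),
\end{aligned}
$$
*and $|b(t)|\le C$.*

**Proof.** Substituting $m=-\mu_r$ in (2.1) gives
$$\partial_r\big(\mu_t+U\mu_r+w\mu-p\big)=w_r\mu .$$
By (3.2) and (3.3),
$$
\begin{aligned}
-w_r\Delta W&=\partial_r\Big[\frac{(\Delta W)^2}{2\tau}-\frac12W_r^2\Big]-(d-1)\frac{W_r^2}r,\\
w_r\psi&=\partial_r\Big[w\psi+\frac12U^2\Big]+(d-1)\frac{U^2}r .
\end{aligned}
$$
Integration in $r$ proves the formula, with a constant of integration $b(t)$.

Pairing the formula with $\zeta$ gives
$$0=\int\mu\,u\cdot\nabla\zeta\,dx+\int(p+S_0+S_1)\zeta\,dx .$$
The function $u\cdot\nabla\zeta$ is bounded in $H^s$ and has fixed compact support. Thus every term except $b(t)$ is bounded, by (3.4), the energy and the bound on $\psi$. ■

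### 3.2 Averages over balls

The function $S_0$ has no sign, but its mean over a ball does. Fubini's theorem gives
$$
\mathcal D(r):=\overline{S_0}(r)=\frac s2\overline{w^2}+\int\Big[\frac{\overline{(\Delta W)^2}}{2\tau}+\Big(\frac12-\frac1d\Big)\overline{W_r^2}+(d-1)\int_r^\infty W_r^2\frac{dy}y\Big]d\nu. \tag{3.5}
$$
Every term is nonnegative because $d\ge2$. In particular, $\mathcal D\ge\frac12\overline{w^2}\ge\frac12\bar w^2$.

**Lemma 3.2.** *There are constants $C_0,C$ such that, for $r\le R_1$,*
$$
\overline{|S_1|}\le\tfrac12\mathcal D+C_0,\qquad \overline{|S_0|}\le C\mathcal D .
$$

**Proof.** *The estimate for $S_1$.* Fix $r$ and put
$$
\omega(y)=\min\{1,(y/r)^d\},\qquad [f]_R^2=\int_0^R\omega f^2\,\frac{dy}y .
$$
For $y\le R_1$, we have $\psi(y)^2\le C+C\int_y^{R_1}U^2\,dy'/y'$. Young's inequality and Fubini's theorem therefore give
$$
\overline{|S_1|}\le\tfrac14\mathcal D+C\big(1+[U]_{R_1}^2\big). \tag{3.6}
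$$
If $d=2$, Hardy's inequality gives $[U]_{R_1}^2\le C\|\bar w\|_2^2\le C\|w\|_2^2\le C$, which suffices.

Let $d\ge3$ and $R\le1/2$. Integrating (3.2) over a ball gives
$$
U(y)=\int_0^1f(\theta y)\,\theta^{d-2}d\theta-\frac{W_r(y)}\tau,\qquad f(y):=yW(y).
$$
Since $\omega(y/\theta)\le\theta^{-d}\omega(y)$, we have $[f(\theta\,\cdot)]_R\le\theta^{-d/2}[f]_R$. As $\theta^{d/2-2}$ is integrable on $(0,1)$,
$$[U]_R\le C[f]_R+\tau^{-1}[W_r]_R .$$
Because $\omega$ is nondecreasing, the Cauchy–Schwarz inequality gives
$$\omega(y)W(y)^2\le2W(R)^2+R^2[W_r]_R^2,\qquad y\le R .$$
Hence $[f]_R^2\le R^2W(R)^2+R^4[W_r]_R^2$.

Take $\tau\in[R^{-2},2R^{-2}]$, or $\tau=\infty$ if $s=2$. Then $\|W\|_{H^1}\le C_R$, so $|W(R)|\le C_R$. Using (2.3) on $[R,R_1]$, we obtain
$$[U]_{R_1}^2\le C_R+CR^4[W_r]_R^2,$$
with $C$ independent of $R$. These values of $\tau$ have $\nu$-measure at least $cR^{4-2s}$. Also $\int[W_r]_R^2\,d\nu\le C\mathcal D$, by (3.5) and $d\ge3$. Averaging in $\tau$ yields
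$$[U]_{R_1}^2\le C_R+CR^{2s}\mathcal D .$$
Choosing $R$ small in (3.6) proves the first estimate.

*The estimate for $S_0$.* Since $|S_0|\le S_0+\int W_r^2\,d\nu$, it suffices to prove $\int\overline{W_r^2}\,d\nu\le C\mathcal D$. For $d\ge3$ this is immediate from (3.5).

Let $d=2$, so that $s<2$. With norms in $L^2(B_r)$, put
$$X_\tau=\|\partial_rW_\tau\|,\qquad Y_\tau=\tau^{-1/2}\|\Delta W_\tau\| .$$
For radial $f$, we have $f_r(y)/y=\overline{\Delta f}(y)/d$. Hardy's inequality thus gives $\|f_r\|\le Cr\|\Delta f\|$ and $\|\nabla^2f\|\le C\|\Delta f\|$. By interpolation on the ball,
$$\|f_r\|\le C\big(\tau^{1/2}\|f\|+\tau^{-1/2}\|\Delta f\|\big),\qquad \tau\ge r^{-2}.$$

Set $\tau_0=\max\{2,r^{-2}\}$. Apply the first Hardy bound to $W_\tau$, and the interpolation bound to
$$W_{2\tau}-W_\tau=\Delta W_{2\tau}/(2\tau)-\Delta W_\tau/\tau .$$
This gives
$$
X_\tau\le CY_\tau\quad(\tau\le2\tau_0),\qquad X_{2\tau}\le X_\tau+C(Y_\tau+Y_{2\tau})\quad(\tau\ge\tau_0).
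$$
Let $\|\cdot\|_*$ be the norm of $L^2([\tau_0,\infty),\tau^{s-3}d\tau)$. Then
$$\|X\|_*\le2^{s/2-1}\|X\|_*+C\|Y\|_* .$$
The left side is finite because $w$ is smooth, and $2^{s/2-1}<1$. Hence $\|X\|_*\le C\|Y\|_*$. Since $d\nu$ is comparable to $\tau^{s-3}d\tau$ for $\tau\ge2$, we conclude that $\int X^2d\nu\le C\int Y^2d\nu\le CV\mathcal D$. ■

**Theorem 3.3** (Monotonicity). *There are $t_0<T$ and a function $\kappa:[t_0,T)\to[0,1]$, with $\kappa(t_0)=0$, such that along every central particle*
$$
\frac d{dt}\int_{B_r}(\mu+\kappa)\,dx\ \ge\ \int_{B_r}p\,dx+\frac14V\mathcal D,\qquad t_0\le t<T. \tag{3.7}
$$

**Proof.** Put $\kappa=(C_0+2)(t-t_0)$, with $t_0$ so close to $T$ that $\kappa\le1$. By Lemmas 3.1 and 3.2, the left side of (3.7) is at least
$$
\int_{B_r}p\,dx+V\big(\tfrac12\mathcal D-C_0+\dot\kappa+\kappa\bar w\big).
$$
Now use $\frac14\mathcal D+\kappa\bar w\ge\frac18\bar w^2+\kappa\bar w\ge-2$. ■

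## 4 Metrics of order $3/2<s\le2$

Assume $p_0(0)>0$. Relabel the particles by their radii at time $t_0$. Then (2.2) and (2.4) hold with $p(t_0)$ in place of $p_0$, for some $a_0\le1$. Throughout this section $t\ge t_0$ and $\gamma:=2s-2\in(0,d)$.

### 4.1 Recovering the velocity

We have $w=-\Delta A^{-1}\mu=K*\mu$, where $K$ is the difference of the Bessel kernels of orders $\gamma$ and $\gamma+2$. Near the origin, $K$ and $-K_r$ are asymptotic to positive multiples of $r^{\gamma-d}$ and $r^{\gamma-d-1}$.

We can therefore fix $\varepsilon\le1/4$ and write $K=K_0+K_1$ as follows. The kernel $K_0$ is nonnegative, radially nonincreasing, supported in $B_{2\varepsilon}$, and equal to $K$ on $B_\varepsilon$. It satisfies $|\nabla K_0|\le Cr^{\gamma-d-1}$, and $-\partial_rK_0\ge cr^{\gamma-d-1}$ on $B_\varepsilon$. The kernel $K_1$ is a Schwartz function, so $K_1*\mu$ is bounded in $C^1(B_1)$.

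For $r\le\varepsilon$, let $k_r=K_0*1_{B_r}/|B_r|$. It is radially nonincreasing, being a convolution of two such functions. Integration by parts gives
$$
\bar w(r)=O(1)+\int_0^{3\varepsilon}|B_y|\,\bar\mu(y)\,\big(-dk_r(y)\big). \tag{4.1}
$$
Uniformly in $r$,
$$
\int|B_y|\,(-dk_r)=\int K_0\,dx,\qquad k_r(y)\le Cy^{\gamma-d}, \tag{4.2}
$$
$$
-k_r'(y)\ge cy^{\gamma-d-1}\qquad\text{for }2r\le y\le\varepsilon/2. \tag{4.3}
$$
For (4.3), differentiate under the convolution and note that $(x-z)\cdot x\ge\frac12|x|^2$ when $|z|\le|x|/2$.

### 4.2 Exclusion of collapse

By (3.7), the pressure drives $\bar\mu$ upward. A strongly compressed ball can therefore keep a large negative value of $\bar\mu$ only for a short time. The next proof makes this quantitative at each scale.

**Proposition 4.1.** *Put $F(r)=\int_{B_r}|\mu|\,dx$. There are constants $C,C_*$ such that $\bar w\ge-C$ everywhere, and*
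$$
\bar\mu(r)+C_*\ge1,\qquad F(r)\le C|B_r|\big(\bar\mu(r)+C_*\big)\qquad\text{for }r\le1. \tag{4.4}
$$
*Moreover, $F(3\varepsilon)\le C$.*

**Proof.** Set
$$
a_j=2^{-j}a_0,\qquad r_j=\varphi(t,a_j),\qquad \varrho_j=(a_j/r_j)^d,\qquad Q_j=\int_{t_0}^t\varrho_j\,dt' .
$$
Let $j\ge1$ and $y\in[r_j,r_{j-1}]$. Integrate (3.7) along the particle that is at radius $y$ at time $t$. Its ball contains the ball with label $a_j$, so (2.4) gives
$$
|B_y|\big(\bar\mu(y)+1\big)\ \ge\ -Ca_j^d+c\,a_j^dQ_j\ \ge\ -Ca_j^d\chi_j .
$$
Here $\chi_j$ is the indicator function of the times at which $Q_j\le C'$, for a constant $C'$ independent of $j$. For $r_0\le y\le1$, (3.7) and $r_0\ge c$ give $\bar\mu(y)\ge-C$.

Insert these bounds in (4.1) and use (4.2). For $r\le\varepsilon$,
$$
-\bar w(r)\le C+C\sum_{j\ge1}a_j^dr_j^{\gamma-d}\chi_j
\le C+C\sum_{j\ge1}a_j^\gamma\,(1+\varrho_j\chi_j)=:h(t),
$$
because $a_j^dr_j^{\gamma-d}=a_j^\gamma\varrho_j^{1-\gamma/d}$. For $r\ge\varepsilon$, $\bar w$ is bounded by (2.3).

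Since $\dot Q_j=\varrho_j$, we have $\int_{t_0}^T\varrho_j\chi_j\,dt\le C'$. Since $\sum a_j^\gamma<\infty$, it follows that $h\in L^1(t_0,T)$. By (2.2), along every particle,
$$
V(t')\le CV(t),\qquad t_0\le t'\le t. \tag{4.5}
$$
Now (3.7) gives $V(\bar\mu+1)\ge-CV(t_0)\ge-CV$ for $r\le1$. Thus $\bar\mu\ge-C$ there, and (4.1) gives $\bar w\ge-C$.

Along a central particle, Lemmas 3.1 and 3.2 give
$$
\frac d{dt}\int_{B_r}|\mu|\,dx\le C\Big(\int_{B_r}p\,dx+V\mathcal D\Big)+CV .
$$
By (3.7), the time integral of the expression in parentheses is at most $CV(\bar\mu+1)+CV(t_0)$. Together with (4.5), this proves (4.4) for $C_*$ large.

Finally, $F(3\varepsilon)\le C|B_y|(\bar\mu(y)+C_*)$ for $3\varepsilon<y<1$. Average this inequality in $y$ against a smooth bump function. The right side becomes a constant plus the pairing of $\mu$ with a fixed test function, and so is bounded. ■

### 4.3 Regularity at the origin

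From now on $s>3/2$, that is, $\gamma>1$. Proposition 4.1 controls only mean compression, and we need pointwise control. The idea is that momentum outside a small ball distorts the interior no faster than it pushes particles out of the ball.

For $R\le\varepsilon/8$, define
$$
\Theta_R=\sup_{B_R}|\mu-\mu(0)|,\qquad \Omega_R=\int_{2R}^{\varepsilon/2}F(y)\,y^{\gamma-d-1}dy .
$$

**Lemma 4.2.** *For $r\le R$, with constants independent of $R$,*
$$
\bar w(r)\ge c\,\Omega_R-C_1,\qquad 
\int_0^r|w_r|\,dy\le C\Big(1+R^\gamma\Theta_R+\frac rR\,\Omega_R\Big).
$$

**Proof.** For the first estimate, add and subtract $C_*$ in (4.1), and use (4.2)–(4.4).

For the second, note that $R^{\gamma-d}F(2R)\le C\Omega_R$, since $F$ is nondecreasing. Also $\|\nabla K_0\|_{L^1(B_{3R})}\le CR^{\gamma-1}$, since $\gamma>1$. The term $K_1*\mu$ contributes $O(1)$. In $K_0*\mu$, split $\mu$ into three parts.

*Inside $B_R$.* Here $|\mu|\le2\Theta_R+F(R)/|B_R|$. On $B_R$, the gradient of the convolution is therefore at most $C(R^\gamma\Theta_R+\Omega_R)/R$.

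*Outside $B_{2R}$.* On $B_R$, the gradient of the convolution is at most
$$
C\int_{2R<|z|<3\varepsilon}|\mu(z)|\,|z|^{\gamma-d-1}dz\le C(1+\Omega_R/R).
$$
Here we integrated by parts and used $F(3\varepsilon)\le C$.

*On $B_{2R}\setminus B_R$.* Call the convolution $v$. On $B_{R/2}$ we have $|v_r|\le CR^{\gamma-d-1}F(2R)\le C\Omega_R/R$. By radial symmetry and Young's inequality,
$$
\int_{R/2}^R|v_r|\,dy\le CR^{1-d}\|\nabla v\|_{L^1(B_R)}\le CR^{\gamma-d}F(2R)\le C\Omega_R .
$$
This last contribution occurs only when $r/R\ge1/2$. Adding the three parts proves the lemma. ■

**Proof of Theorem 1.1(b).** Enlarge $C_1$ so that $\bar w\ge-C_1$ everywhere. For a small $R_0\le\varepsilon/8$, put
$$R(t)=R_0e^{-C_1(t-t_0)/d},\qquad \Theta(t)=\Theta_{R(t)},\qquad \Omega(t)=\Omega_{R(t)} .$$
Suppose that
$$
R_0^\gamma\,\Theta\le1\quad\text{on }[t_0,t]. \tag{4.6}
$$
We show that $\Theta(t)\le C_2$, with $C_2$ independent of $R_0$ and $t$.

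Let $a_*$ be the label with $\varphi(t,a_*)=R(t)$, and put $\theta(t')=\varphi(t',a_*)/R(t')$. Then
$$\dot\theta/\theta=(\bar w+C_1)/d\ge0 .$$
Hence $\theta\le1$ on $[t_0,t]$, and in particular $a_*\le R_0$. The first estimate of Lemma 4.2 now gives $\dot\theta\ge c\,\theta\,\Omega$, so
$$
\int_{t_0}^t\theta\,\Omega\,dt'\le C .
$$

We have $\partial_t\partial_a\log J=w_r\varphi_a$. The second estimate of Lemma 4.2 and (4.6) therefore give
$$
\int_0^{a_*}|\partial_a\log J(t',a)|\,da\le C,\qquad t_0\le t'\le t .
$$
At the origin $w=\bar w\ge-C_1$, so $J(t',0)\ge c$. Consequently $J\ge c$ on $[t_0,t]\times[0,a_*]$.

Put $z=m\varphi_aJ$. By (2.2),
$$\dot z=J^{-1}\big(2p(t_0)\,\partial_a\log J-\partial_ap(t_0)\big).$$
Hence $\int_0^{a_*}|z|\,da\le C$, and
$$
\Theta(t)\le\int_0^{R(t)}|m|\,dr=\int_0^{a_*}\frac{|z|}{J}\,da\le C_2 .
$$

We may enlarge $C_2$, independently of $R_0$, so that also $\Theta(t_0)\le C_2$. Fix $R_0$ with $C_2R_0^\gamma\le1/2$. By continuity, (4.6) holds up to $T$, and $\Theta\le C_2$ on $[t_0,T)$.

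Since $F(3\varepsilon)\le C$, the function $\mu$ is now bounded on $B_{R(T)}$ and bounded in $L^1(B_{3\varepsilon})$. Thus $w=K*\mu$ is bounded on $B_{R(T)/2}$.

Outside this ball we use the inequality of Cho and Ozawa [9]: for radial $f$,
$$\sup_x|x|^{d/2-\beta}|f(x)|\le C\|f\|_{\dot H^\beta},\qquad 1/2<\beta<d/2 .$$
With $f=w$ and $\beta=s-1$, the right side is bounded by the energy. So $w$ is bounded everywhere, contradicting $T<\infty$. ■

**Remark 4.3.** Proposition 4.1 holds for all $1<s\le2$ with $s<d/2+1$. Thus even for $1<s\le3/2$, no sphere of particles collapses to the origin: $\varphi(t,a)\ge ca$ throughout any finite interval of existence. ◆

## 5 The Camassa–Holm metric in two and three dimensions

Let $s=1$, and label particles at time zero. For radial fields, (2.1) is equivalent to
$$
U_t+wU+P_r=0,\qquad P=(1-\Delta)^{-1}\big(U^2+\tfrac12w^2+p\big). \tag{5.1}
$$
To check this, apply $1-\Delta$ to the corresponding vector equation and use $\Delta(wu)=\nabla(Uw_r+w^2)$. Taking the divergence of (5.1) gives
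$$
\dot w=-\tfrac12w^2+p+\Phi,\qquad \dot p=-2wp,\qquad \Phi:=U^2-P. \tag{5.2}
$$

In one dimension the energy bounds $\Phi$, and the Lyapunov argument of [10] applies directly. For $d\ge2$, the energy does not bound $\Phi$ near the origin. We use a version of that Lyapunov function with a parameter depending on the label, together with an estimate of Morawetz type [21] when $d=3$.

**Proof of Theorem 1.1(a).**

*Step 1: bounds on $\Phi$.* Put $\mathcal G(y)=\log(1+1/y)$ for $d=2$, and $\mathcal G(y)=1/y$ for $d=3$. Let $r_<$ and $r_>$ be the smaller and larger of two radii. The spherical mean of the Green function of $1-\Delta$ is
$$\frac1{2\pi}I_0(r_<)K_0(r_>)\quad(d=2),\qquad \frac{\sinh r_<}{r_<}\,\frac{e^{-r_>}}{4\pi r_>}\quad(d=3),$$
where $I_0,K_0$ here denote the modified Bessel functions. In both cases it is at most $C\mathcal G(r_>)$.

Using also (2.3) and $U^2\le Cr^{2-d}\int_{B_r}w^2$, we get $|\Phi|\le C/r$ for $r\ge1$, and
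$$
|\Phi(r)|\le C+C\int_{B_1}(w^2+p)\,\mathcal G\big(\max\{r,|x|\}\big)\,dx,\qquad r\le1. \tag{5.3}
$$
We claim that there is a nonnegative $D\in L^1(0,T)$ such that
$$
|\Phi(t,r)|\le C\big(1+D(t)\big)\log^2(e/r),\qquad r\le1. \tag{5.4}
$$
For $d=2$, this follows from (5.3) with $D=0$.

For $d=3$, put $D=\int_0^1(\frac12U_r^2+p)\,r\,dr$. Integration of (5.1) in $r$ gives
$$
\frac d{dt}\int_0^\infty U\,dr=\int_0^\infty\big(U^2+\tfrac12w^2+p\big)e^{-r}r\,dr-2\int_0^\infty U^2\frac{dr}r .
$$
We have
$$\frac12\int_0^1w^2r\,dr=\frac12\int_0^1U_r^2\,r\,dr+U(1)^2+2\int_0^1U^2\frac{dr}r .$$
Since $1-e^{-r}\le r$, the energy bound implies
$$\frac d{dt}\int_0^\infty U\,dr\ge D-C .$$
The integral $\int_0^\infty U\,dr$ is bounded, because $|U|\le Cr^{-1/2}$ on $(0,1)$ and $u$ is bounded in $L^2$. Hence $D\in L^1(0,T)$.

The Cauchy–Schwarz inequality gives $U(r)^2\le C(1+D)\log(e/r)$ for $r\le1$. The integral in (5.3) is thus at most
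$$
C\Big(D+\int_r^1U^2\frac{dy}y+\frac1r\int_0^rU^2dy\Big)\le C(1+D)\log^2(e/r).
$$
This proves (5.4).

*Step 2: a bound with a small loss.* For a constant $\lambda\ge1$, put $\Gamma=(\lambda^2+w^2+2p)J$. By (5.2),
$$
\dot\Gamma=Jw(\lambda^2+2\Phi)\le\Big(\frac\lambda2+\frac{|\Phi|}\lambda\Big)\Gamma. \tag{5.5}
$$
By (2.2),
$$
J\ge2p_0/\Gamma,\qquad w^2\le\Gamma^2/(2p_0). \tag{5.6}
$$

For a label $0<a\le1$, choose $\lambda=\log(e/a)$. By (2.4) and (5.4), $|\Phi|\le C(1+D)\lambda^2$ along this particle. Hence $\dot\Gamma\le C(1+D)\lambda\Gamma$, with $C$ independent of $a$.

Choose $t_1<T$ so that $C\int_{t_1}^T(1+D)\,dt\le1/4$. The solution is smooth on $[0,t_1]$, so on all of $[0,T)$
$$\Gamma\le C\lambda^2e^{\lambda/4}\le Ca^{-1/2}.$$

*Step 3: removal of the loss.* By (5.6), $J\ge ca^{1/2}$ for $a\le1$. Thus $r=\varphi(t,a)$ satisfies $r^d\ge ca^{d+1/2}$, and
$$
\int_{B_r}(w^2+p)\,dx\le Ca^{d-1/2}\le Cr^{d(2d-1)/(2d+1)} .
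$$
This holds for all $r\le\varphi(t,1)$, and $\varphi(t,1)\ge c$. The exponent is $6/5$ for $d=2$ and $15/7$ for $d=3$, and it exceeds $d-2$ in both cases. By (5.3), $\Phi$ is therefore bounded on $[0,T)\times\mathbb R^d$.

Apply (5.5) again with $\lambda=1$. Then $\Gamma$ is bounded. Since $p_0>0$, (5.6) bounds $w$ on every bounded set of labels.

For large labels, $\varphi(t,a)\ge a-CT$, so $\Phi$ tends to zero uniformly in time as $a\to\infty$. By (5.2), the complex quantity $\eta=w+i\sqrt{2p}$ satisfies
$$\dot\eta=-\tfrac12\eta^2+\Phi,$$
and its initial value also tends to zero. Hence $|\eta|\le1$ on $[0,T)$ for all sufficiently large $a$. So $w$ is bounded everywhere, contradicting $T<\infty$. ■

A single zero of $p_0$ can destroy the conclusion. The mechanism is that of the known radial blow-up results; compare [19, 11].

**Proposition 5.1.** *Let $s=1$ and $d\ge2$. If admissible radial data satisfy $p_0(0)=0$ and $\operatorname{div}u_0(0)<0$, then $T\le2/|\operatorname{div}u_0(0)|$.*

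**Proof.** At the origin, $p=U=0$ for all time and $P\ge0$. So (5.2) gives $\dot w\le-\frac12w^2$. ■

**Proof of Corollary 1.2.** The data $u_0=-A^{-1}\sum\pi_{0,i}\nabla q_0^i$ and $p_0=\frac12\sigma^2|\pi_0|^2$ are admissible and radial. Theorem 1.1 covers $s=1$ and $s=2$. Proposition 2.2 covers $s\ge3$. The pair $(q,\pi)$ is reconstructed as in Section 2.1.

For $\sigma=0$, take $\pi_0=-q_0=e^{-|x|^2}$. The initial momentum $m_0=-2xe^{-2|x|^2}$ is nonzero and points inward. By [3], the EPDiff solution breaks down for $s=1$, and for $s=2$ when $d=3$. These are all the positive integer orders below $d/2+1$ in dimensions two and three. ■

## 6 Conclusions and outlook

When the penalty metric is invariant, the result of [13] says that the penalty leaves the Euler–Poincaré equation unchanged. It then cannot prevent breakdown. The $L^2$ metric on images is not invariant, and in the cases treated here the resulting force removes every radial singularity. In dimensions two and three, the same initial image and costate can give a singular flow at $\sigma=0$ and a global smooth flow at every $\sigma>0$. The effect was previously known for the one-dimensional integrable system [10, 15], whose vanishing-density limit is studied in [14].

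Radial symmetry is essential to our proofs, and we make no claim about general data below the order $d/2+1$. Within the radial class, three ranges remain open:

- For $1<s\le3/2$, collapse toward the origin is excluded, but the energy no longer controls the velocity gradient on spheres of positive radius.
- For $2<s<d/2+1$, the positive representation (3.1) is unavailable.
- For $s=1$ and $d\ge4$, the estimate (5.4) needs a replacement.

It would also be interesting to determine whether the limit $\sigma\to0$ selects a continuation of radial EPDiff solutions past breakdown. In one dimension it selects the conservative solution [14], one of the continuations available after the wave breaking analyzed in [18, 20].
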